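\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\cS{\mathcal{S}}
\def\scal{\mathrm{scal}}
\def\Ric{\mathrm{Ric}}
\def\inte{\operatorname{int}}

\begin{document}

\title[Schoen's conjecture in dimension four]{Schoen's conjecture in dimension four and the Schoenflies problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schoen conjectured that singularities of codimension at least three in an $L^\infty$ metric cannot help to produce positive scalar curvature. We prove this up to homeomorphism for every closed oriented four-manifold, provided that the metric has no arbitrarily small stable minimal hypersurfaces which touch the singular set or enclose it in a knotted way. The proviso holds whenever the Ricci curvature is bounded below. For point singularities we determine exactly which smooth manifolds occur: they are the connected sums of a manifold of positive scalar curvature with an invertible homotopy sphere. For these metrics, the conjecture thus follows from the smooth Schoenflies conjecture.
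\end{abstract}

\maketitle

\section{Introduction}

Much recent work on scalar curvature asks which singularities the classical rigidity theorems can tolerate; see \cite{Gromov} for background. Recall that an $L^\infty$ metric on a closed manifold is a measurable metric bounded above and below by smooth ones. Chu-Lee-Zhu \cite{CLZ} proved that Llarull's theorem \cite{Llarull} holds for $L^\infty$ metrics with finitely many singular points. The general expectation behind such results is the following conjecture of Schoen \cite[Conjecture 1.5]{LM}. We abbreviate positive scalar curvature to psc.

\begin{conj}\label{conj}
Let $M$ be a closed manifold with no smooth psc metric. If an $L^\infty$ metric $g$ on $M$ is smooth and has $\scal_g\geq0$ outside a closed submanifold $\cS$ of codimension at least $3$, then $g$ extends to a smooth Ricci-flat metric.
\end{conj}

Here the extension has to be understood after a change of the smooth structure along $\cS$. Li-Mantoulidis \cite{LM} proved the conjecture in dimension three, and Cecchini-Frenck-Zeidler \cite{CFZ} disproved it in every dimension $n\geq8$. For tori it was proved by Wang-Wang-Xie \cite{WWX}; see also Bi-Zhu \cite{BZ}. Building on Burkhardt-Guim's Ricci flow smoothing \cite{BG}, one can also treat metrics which are continuous or sufficiently close to a smooth metric; see Antonelli-Sz\'ekelyhidi \cite{AS}.

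In dimension four, the closest earlier result is due to Kazaras \cite{Kazaras}. He replaced a singular psc manifold $M$ by a smooth psc manifold with a degree one map to $M$. This can increase the second Betti number enormously, and he left open whether the change of topology is necessary. We show that, under one assumption on small minimal hypersurfaces, the homeomorphism type need not change at all.

Throughout, $M$ is a closed connected oriented smooth $4$-manifold, and $\cS$ is a finite disjoint union of points and smooth circles. A metric is \emph{admissible} if it is $L^\infty$ and smooth outside $\cS$. Fix a smooth metric $g_0$ which is standard and flat near $\cS$, and let $r$ be the $g_0$-distance to $\cS$. For a component $S$ of $\cS$ and small $a$, the tube $U_a=\{r\leq a\}$ around $S$ is a Euclidean ball or a flat $S^1\times D^3$. We write $U_a(\cS)$ for the union of these tubes. A tube embeds in $\mathbb{R}^4$ with connected complement, so each closed connected hypersurface in its interior bounds a compact domain there.

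\begin{defn}\label{def:tame}
Let $\Sigma\subset U_\delta\setminus S$ be an embedded stable minimal hypersurface of volume at most $\delta$ which is closed as a subset of $M\setminus\cS$. We call $\Sigma$ a \emph{wild $\delta$-neck} if
\begin{enumerate}
\item[(a)] either the closure of $\Sigma$ meets $S$;
\item[(b)] or $\Sigma$ is compact and connected, it bounds a domain $D\supset S$, and $\pi_1(U_{2\delta}\setminus D)\to\pi_1(U_{2\delta})$ is not injective.
\end{enumerate}
An admissible metric is \emph{tame} if, for some $\delta>0$, it has no wild $\delta$-neck at any component of $\cS$.
\end{defn}

A metric is tame if the volumes of its properly embedded minimal hypersurfaces have a positive lower bound, which is the MinA condition of \cite{Sormani}. It is also tame if its Ricci curvature is bounded below (Proposition~\ref{prop:Ric}). On the other hand, tameness allows infinitely many standard necks and arbitrary bubbles to accumulate at $\cS$, and it involves no continuity or smallness of $g$.

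A homotopy $4$-sphere $X$ is \emph{invertible} if $X\#X'\cong\mathbb{S}^4$ for some $X'$, or equivalently if $X$ minus a ball embeds smoothly in $\mathbb{S}^4$. The smooth Schoenflies conjecture is equivalent to the statement that every such $X$ is standard. The symbol $\cong$ denotes diffeomorphism.

\begin{thm}\label{thm:main}
Let $g$ be a tame admissible metric on $M$ with $\scal_g\geq0$ and $\Ric_g\not\equiv0$ on $M\setminus\cS$. For each small $a>0$, there are a smooth psc manifold $(N,g_N)$ and a homeomorphism $\Psi:M\to N$, which is a diffeomorphism outside $U_a(\cS)$, with the following properties.
\begin{enumerate}
\item[(i)] Outside $U_a(\cS)$, the metric $\Psi^*g_N$ is as close to $g$ in $C^\infty$ as we wish. If $\scal_g>0$, it can be taken equal to $g$ there.
\item[(ii)] If every circle in $\cS$ is null-homotopic, then $M\cong N\#X$ for an invertible homotopy sphere $X$.
\end{enumerate}
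\end{thm}

By \cite{AS}, an admissible Einstein metric in dimension four extends smoothly across $\cS$, possibly after changing the smooth structure. We therefore obtain Conjecture~\ref{conj} up to homeomorphism for tame metrics, with no restriction on $\pi_1(M)$.

\begin{cor}
Suppose that $M$ is not homeomorphic to a smooth psc manifold. Then every tame admissible metric with $\scal_g\geq0$ extends to a smooth Ricci-flat metric, possibly after changing the smooth structure.
\end{cor}

Every invertible homotopy sphere actually occurs in (ii). This gives an exact classification for point singularities.

\begin{thm}\label{thm:iff}
The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has a tame admissible psc metric with $\cS$ finite;
\item[(b)] $M$ has an admissible psc metric with $\cS$ finite and with Ricci curvature bounded below;
\item[(c)] $M\cong N\#X$, where $N$ has a smooth psc metric and $X$ is an invertible homotopy sphere.
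\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Sch}
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} in dimension four implies that every invertible homotopy $4$-sphere has a smooth psc metric.
\item[(ii)] Conversely, suppose that all of them do, as is the case if the Schoenflies conjecture holds. Then Conjecture~\ref{conj} holds for tame metrics on oriented $4$-manifolds whose singular circles are null-homotopic.
\item[(iii)] The $4$-manifolds that carry data satisfying the hypotheses of the singular Llarull theorem \cite[Theorem 1.4]{CLZ} are exactly the invertible homotopy spheres. So the statement that they are all diffeomorphic to $\mathbb{S}^4$ is equivalent to the Schoenflies conjecture.
\end{enumerate}
\end{cor}

We have not been able to remove tameness from Theorem~\ref{thm:main}, so this paper does not settle the conjecture for metrics with wild necks at every scale. Part (i) of the corollary shows that a complete solution in the smooth category must also produce psc metrics on all potential Schoenflies counterexamples.

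As in \cite{LM,Kazaras,CLZ}, we blow up $\cS$ conformally with a Green function and cut along a minimal hypersurface that shields it. The new point is to control the topology of the shield. We take the outermost one as seen from a small mean convex hypersurface, and use a covering argument of topological censorship type to show that its exterior carries no additional fundamental group. The theorems of Donaldson and Taubes then force the shield to be a connected sum of copies of $S^1\times S^2$. Filling it with a $1$-handlebody preserves the homotopy type, and the work of Freedman-Quinn provides the homeomorphism. The converse direction is a Lipschitz version of Mazur's swindle.

\section{Conformal deformation and barriers}\label{sec:conf}

In this section we produce the two barriers between which the shield will lie. The mean curvature with respect to a unit normal $\nu$ is $\operatorname{div}\nu$. We write $|\cdot|$ for volume, $P$ for perimeter, and $k\in\{3,4\}$ for the codimension of $S$. We begin with the usual deformation of Kazdan-Warner \cite{KW}.

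\begin{lma}\label{lma:strict}
If $g$ is admissible, $\scal_g\geq0$ and $\Ric_g\not\equiv0$, then $g$ is a limit in $C^\infty_{\mathrm{loc}}(M\setminus\cS)$ of admissible psc metrics.
\end{lma}

\begin{proof}
Recall that $\scal_{u^2g}=u^{-3}(-6\Delta_g u+\scal_g u)$. If $\scal_g\not\equiv0$, choose $q\in C_c^\infty(M\setminus\cS)$ with $0\leq q\leq\scal_g$ and $q\not\equiv0$. The weak solution of $-6\Delta_gv+qv=1$ on $M$ is non-negative, bounded, and smooth outside $\cS$. The metrics $(1+sv)^2g$, with $s\downarrow0$, have the required properties.

If $\scal_g\equiv0$, put $g_s=g-s\eta\Ric_g$, where $0\leq\eta\in C_c^\infty(M\setminus\cS)$ and $\eta\Ric_g\not\equiv0$. The first eigenvalue $\lambda(s)$ of $-6\Delta_{g_s}+\scal_{g_s}$ on $W^{1,2}(M)$ is simple. It satisfies $\lambda(0)=0$ and $\lambda'(0)|M|=\int\eta|\Ric_g|^2>0$. By the Harnack inequality, the first eigenfunction $u_s$ lies between positive constants. When suitably normalized, it tends to $1$ in $C^\infty_{\mathrm{loc}}(M\setminus\cS)$. We take $u_s^2g_s$ with $s\downarrow0$.
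\end{proof}

Both barriers come from the next lemma. The use of prescribed mean curvature for this purpose goes back to Gromov \cite{PS}.

\begin{lma}\label{lma:barrier}
Let $Z=\{b_1\leq r\leq b_2\}\subset U_a\setminus S$, with a metric that is smooth near $Z$. Let $t:Z\to[0,\ell]$ be a function of $r$ which maps onto $[0,\ell]$ and satisfies $0<|\nabla t|\leq1$. Put $Y_s=\{t=s\}$. Suppose that
\begin{equation}\label{eq:iso}
|E|^{3/4}\leq I\,P(E)\qquad\text{for all }E\subset Z,
\end{equation}
where the perimeter includes the part on $\partial Z$, and that $\ell>60I^{4/3}|Y_0|^{1/3}$. Then $\inte Z$ contains a closed connected hypersurface $Y$ which separates $Y_0$ from $Y_\ell$, has $|Y|\leq6|Y_0|$, and has positive mean curvature with respect to the normal pointing towards $Y_\ell$.
\end{lma}

\begin{proof}
For small $\tau<\ell/4$, we have $P(\{t\leq\tau\})\leq3|Y_0|$, and there is a smooth function $h>0$ with
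\[
\|h\|_{L^4(Z)}\leq\frac1{2I},\qquad h>\operatorname{div}\frac{\nabla t}{|\nabla t|}\ \text{ on }\{t\leq2\tau\}.
\]
By \eqref{eq:iso} and H\"older's inequality, $\int_Eh\leq P(E)/2$ for all $E\subset Z$. Let $E$ minimize $P(E)-\int_Eh$ among sets with $\{t\leq\tau\}\subset E\subset Z$. Then $P(E)\leq6|Y_0|$. The divergence theorem and the choice of $h$ show that $E$ contains $\{t\leq2\tau\}$.

Put $E_s=E\cap\{t>s\}$ and $v(s)=|E_s|$. For almost every $s>\tau$, comparison of $E$ with $E\setminus E_s$ gives
\[
P(E_s)\leq2|E\cap Y_s|+\int_{E_s}h\leq2|E\cap Y_s|+\tfrac12P(E_s).
\]
By \eqref{eq:iso} and the coarea formula, $v^{3/4}\leq-4Iv'$. Since $v^{1/4}\leq(6I|Y_0|)^{1/3}$, the function $v$ vanishes for
\[
s\geq\tau+16I(6I|Y_0|)^{1/3},
\]
and the right side is less than $\ell$. So neither constraint is active on $\partial E\setminus Y_0$. As the dimension is four, this is a smooth closed hypersurface, with mean curvature $h$.

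Take the component of $E$ containing $Y_0$, and let $Y$ be its boundary component which separates it from $Y_\ell$.
\end{proof}

\begin{lma}\label{lma:outer}
Let $g$ be admissible and let $\delta>0$ be small. There is a closed connected hypersurface $Y\subset\inte U_\delta\setminus S$ which encloses $S$, has $|Y|<\delta$, and has positive mean curvature with respect to the normal pointing away from $S$.
\end{lma}

\begin{proof}
Take $Z=\{\rho\leq r\leq\delta\}$ and $t=c(r-\rho)$, with $c>0$ fixed and small. Since $g$ is comparable to $g_0$, inequality \eqref{eq:iso} holds with $I$ independent of $\rho$. Also $|Y_0|\leq C\rho^{k-1}$. So Lemma~\ref{lma:barrier} applies for small $\rho$.
\end{proof}

\begin{lma}\label{lma:inner}
Let $g$ be an admissible psc metric and let $b>0$ be small. There are psc metrics $g^\e$ on $M\setminus\cS$, equal to $g$ outside $U_b(\cS)$, which tend to $g$ in $C^\infty_{\mathrm{loc}}(M\setminus\cS)$ as $\e\to0$ and have the following property. Each component $S$ is enclosed by a closed connected hypersurface $Y'\subset\inte U_b\setminus S$ whose $g^\e$-mean curvature is positive with respect to the normal pointing towards $S$.
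\end{lma}

\begin{proof}
Let $G$ be the Dirichlet Green potential for $\Delta_g$ on $U_b$ of the point mass at $S$, or of $g_0$-arclength on $S$. It is positive and harmonic on $\inte U_b\setminus S$. By \cite{LSW}, the Green function is comparable to $d_{g_0}(x,y)^{-2}$ near the diagonal, on compact subsets of $\inte U_b$. Hence $G$ is comparable near $S$ to
\[
w=r^{2-k}.
\]
Take a cut-off function $\chi\geq0$ supported in $\inte U_b$ and equal to $1$ on $U_{b/2}$. Put $g^\e=(1+\e\chi G)^2g$, and do this at every component. The function $\Delta_g(\chi G)$ has compact support in $M\setminus\cS$, so $g^\e$ is psc for small $\e$.

Now fix $\e$. On $U_b\setminus S$, the metric $g^\e$ is comparable to $w^2g_0$. Let $\phi\in C_c^\infty(\inte U_b\setminus S)$. With respect to $g_0$ we have $\operatorname{div}(w^3\nabla r)=(5-2k)w^3/r$, and $2k-5\geq1$. Therefore
\[
\int|\phi|\frac{w^3}{r}\leq\int|\nabla\phi|w^3 .
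\]
Applying the Euclidean Sobolev inequality to $\phi w^3$ now gives
\[
\Big(\int|\phi|^{4/3}w^4\Big)^{3/4}\leq C\int|\nabla\phi|w^3.
\]
Thus \eqref{eq:iso} holds for $g^\e$ on $Z=\{\rho\leq r\leq b/2\}$, with $I$ independent of $\rho$. For small $c$ independent of $\rho$, the function $t=c\log(b/(2r))$ satisfies $|\nabla t|_{g^\e}\leq1$. As $\rho\to0$, the hypersurface $Y_0$ stays fixed and $\ell\to\infty$. So Lemma~\ref{lma:barrier} gives $Y'$.
\end{proof}

\section{Desingularization of tame metrics}

In this section we prove Theorem~\ref{thm:main}. We work in a tube $U=U_a$ around one component $S$.

We use the compactness theorem for stable minimal hypersurfaces \cite{SS} in the following form. In dimension four, a sequence of properly embedded stable minimal hypersurfaces of bounded volume, for smoothly converging metrics, has a subsequence that converges locally smoothly, with finite multiplicity, to an embedded stable minimal hypersurface.

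The first proposition is a version of the topological censorship principle; compare \cite{MSY}, \cite[Lemma 4.1]{HI} and \cite{EGP}. We include a proof of the form we need.

\begin{prop}\label{prop:cens}
Let $Y,Y'\subset\inte U$ be disjoint closed connected hypersurfaces, with $Y'$ enclosed by $Y$, and let $Z$ be the region between them. Suppose that $Z$ carries a smooth metric for which $\partial Z$ is strictly mean convex. Then there is a compact connected domain $W\subset Z\setminus Y'$ with $\partial W=Y\sqcup\Sigma$ such that
\begin{enumerate}
\item[(i)] $\Sigma$ is a stable minimal hypersurface with $|\Sigma|\leq|Y|$;
\item[(ii)] $\pi_1(Y)\to\pi_1(W)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\tau$ so that the distance collars of $Y$ and $Y'$ of width $2\tau$ are disjoint and foliated by strictly mean convex hypersurfaces. No closed minimal hypersurface enters these collars.

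Let $\mathcal{C}$ be the family of domains $W$ as in the statement which satisfy (i). Minimizing volume among hypersurfaces that separate $Y$ from $Y'$ shows that $\mathcal{C}\neq\emptyset$.

The family has a member of least volume. Indeed, take a minimizing sequence $W_j$, and a subsequential limit $\Sigma_\infty$ of the boundaries $\partial W_j\setminus Y$. Let $W$ be the closure of the component of $Z\setminus\Sigma_\infty$ that contains $Y$. Every compact subset of this component lies in $W_j$ for large $j$. So $W$ misses $Y'$, and $|W|\leq\liminf|W_j|$. Each component of $\Sigma_\infty$ separates $U$, so $W$ is a smooth domain. Hence $W\in\mathcal{C}$.

We show that this $W$ satisfies (ii). Write $\partial W=Y\sqcup\Sigma$. Let $p:\tilde W\to W$ be the connected covering that corresponds to the image of $\pi_1(Y)$. The collar $C$ of $Y$ of width $\tau$ has a lift $C_0$ which $p$ maps diffeomorphically onto $C$. We minimize perimeter among sets $E\subset\tilde W$ of finite volume with
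\[
E\cap p^{-1}(C)=C_0.
\]
Here the perimeter counts the part on $p^{-1}(\Sigma)$, but not the part on $p^{-1}(Y)$. The infimum is at most $P(C_0)\leq|Y|$. By truncation, we may take a minimizing sequence of bounded sets.

\medskip
\noindent{\it Claim.} There is a minimizer on which $p$ is injective almost everywhere.

\begin{proof}[Proof of Claim]
For a bounded competitor $E$, let $E^*$ consist of the points $y\in E$ such that $E$ contains no other point of the fiber through $y$. Then $E^*$ is also a competitor.

Over an evenly covered ball, $E$ is described by a function whose values are finitely supported sequences of zeros and ones, with one entry for each sheet. Its perimeter is the total variation of this function in the $\ell^1$ norm. Passing to $E^*$ keeps a sequence if it has exactly one non-zero entry, and replaces it by $0$ otherwise. This operation does not increase $\ell^1$ distances. So $P(E^*)\leq P(E)$.

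Thus there is a minimizing sequence on whose members $p$ is injective. Their volumes are at most $|W|$, and a subsequential limit in $L^1_{\mathrm{loc}}$ is the required minimizer.
\end{proof}

By strict mean convexity, the free part of $\partial E$ avoids the lifts of the collar of width $2\tau$. Since $\Sigma$ is minimal, regularity for the obstacle problem \cite[Theorem 1.3]{HI} and the strong maximum principle show that the free part is a smooth embedded minimal hypersurface. Each of its components either lies in $\inte\tilde W$ or is a component of $p^{-1}(\Sigma)$. In both cases it is stable.

The covering has bounded geometry, and $E$ has finite perimeter and finite volume. By the monotonicity formula, $\partial E$ is compact, and hence so is $\overline E$. Replace $E$ by the closure of its component containing $C_0$. Then $p$ is injective on $\inte E$, and $p(\partial E)$ is disjoint from $p(\inte E)$.

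Suppose that two distinct points of $\partial E$ had the same image. The two sheets would touch there, with $p(\inte E)$ on opposite sides. By the maximum principle they would coincide locally. The set of such points of $\partial E$ is therefore open and closed. We would obtain a closed connected hypersurface of $U$ which is disjoint from the connected set $p(\inte E)$ but has this set on both sides. This is impossible, because the hypersurface separates $U$.

Hence $p$ embeds $E$ as a member of $\mathcal{C}$ contained in $W$. By minimality, $p(E)=W$. So $p$ has a section, which proves (ii).
\end{proof}

Let $V$ be the domain bounded by $Y$, and suppose that $Y'$ encloses $S$. The components $\Sigma_0,\dots,\Sigma_m$ of $\Sigma$ bound disjoint domains $D_0,\dots,D_m$, and $V=W\cup D_0\cup\dots\cup D_m$. One of these domains, say $D_0$, contains $Y'$ and $S$. We call $\Sigma_0$ the \emph{shield}. Its exterior is controlled as soon as it fits into a standard tube, whatever the other components may do.

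\begin{lma}\label{lma:pi1}
Suppose that $\Sigma_0\subset\inte U_b$ and $U_b\subset\inte V$. Then, for $A=U\setminus\inte D_0$, the map $\pi_1(A)\to\pi_1(U)$ is an isomorphism.
\end{lma}

\begin{proof}
We have $D_0\subset U_b$. Since $k\geq3$, the map $\pi_1(U\setminus\inte U_b)\to\pi_1(U)$ is an isomorphism. Its inverse gives a homomorphism $s:\pi_1(U)\to\pi_1(A)$ which splits $\pi_1(A)\to\pi_1(U)$. It suffices to show that $s$ is surjective.

Put $A'=(U\setminus\inte V)\cup W$. By Proposition~\ref{prop:cens}(ii) and van Kampen's theorem, $\pi_1(A')$ is generated by loops in $U\setminus\inte V\subset U\setminus\inte U_b$. Hence the class in $\pi_1(A)$ of any loop in $A'$ is obtained by applying $s$ to its class in $\pi_1(U)$.

Now write $U=(A'\cup D_0)\cup D_1\cup\dots\cup D_m$. Map $\pi_1(A'\cup D_0)$ to $\pi_1(A)$ by the inclusion into $U$ followed by $s$. For $j\geq1$, map $\pi_1(D_j)$ to $\pi_1(A)$ by inclusion, using base paths in $A'$. These maps agree on each $\pi_1(\Sigma_j)$, because $\Sigma_j\subset A'$. So they define a homomorphism $\theta:\pi_1(U)\to\pi_1(A)$.

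The image of $\theta$ contains the images of $\pi_1(A')$ and of $\pi_1(D_j)$ for $j\geq1$, so $\theta$ is surjective. Finally, $\theta=s$, since the two agree on $\pi_1(\partial U)$, which surjects onto $\pi_1(U)$.
\end{proof}

The next lemma identifies the shield. We use two results from gauge theory.
\begin{itemize}
\item A definite intersection form of a closed oriented smooth $4$-manifold is diagonalizable over $\mathbb{Z}$ \cite{Donaldson}.
\item If a homology $3$-sphere $Q$ bounds a simply connected smooth $4$-manifold whose intersection form is definite and not diagonalizable, then $Q\#(-Q)$ does not bound a contractible smooth $4$-manifold \cite[Proposition 1.7]{Taubes}.
\end{itemize}

\begin{lma}\label{lma:shield}
Let $A^+\subset\mathbb{S}^4$ be a compact simply connected smooth domain whose boundary $\Sigma$ is connected and admits a psc metric. Then $\Sigma\cong\#^l(S^1\times S^2)$ for some $l\geq0$.
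\end{lma}

\begin{proof}
By the classification of psc $3$-manifolds, $\Sigma\cong\Sigma'\#\,\#^l(S^1\times S^2)$, where $\Sigma'$ is a connected sum of spherical space forms. The Mayer-Vietoris sequence and Alexander duality give $H_1(\Sigma)\cong H^2(A^+)$. This group is torsion-free, because $H_1(A^+)=0$. So each non-trivial summand of $\Sigma'$ is the Poincar\'e sphere $\mathcal{P}$, with one of its orientations. Write $\Sigma'\cong\#^i\mathcal{P}\,\#\,\#^j(-\mathcal{P})$.

Attach $l$ $3$-handles to $A^+$ along the standard non-separating spheres. This gives a simply connected manifold $X_0$ with boundary $\Sigma'$. The map $H_2(A^+)\to H_2(X_0)$ is surjective and $A^+\subset\mathbb{S}^4$, so the intersection form of $X_0$ vanishes. The form is also unimodular, as $\Sigma'$ is a homology sphere. Hence $H_2(X_0)=0$, and $X_0$ is contractible.

Recall that $\mathcal{P}$ bounds the simply connected $E_8$ plumbing. If $i\neq j$, then $\#^{|i-j|}\mathcal{P}$ bounds a homology ball. Gluing this ball to a boundary sum of $E_8$ plumbings contradicts Donaldson's theorem. If $i=j>0$, we contradict Taubes' theorem with $Q=\#^i\mathcal{P}$. So $i=j=0$.
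\end{proof}

\begin{lma}\label{lma:fill}
Let $D\subset\inte U$ be a compact smooth domain containing $S$ in its interior, whose boundary $\Sigma$ is connected and admits a psc metric. Put $A=U\setminus\inte D$, and suppose that $\pi_1(A)\to\pi_1(U)$ is an isomorphism. Then $\Sigma$ bounds a $1$-handlebody $H=\natural^l(S^1\times D^3)$, and for any such filling:
\begin{enumerate}
\item[(i)] the identity of $\partial U$ extends to a homeomorphism $U\to\hat A:=A\cup_\Sigma H$;
\item[(ii)] for any smooth embedding $U\subset\mathbb{S}^4$, the manifold $X'$ obtained from $\mathbb{S}^4$ by replacing $U$ with $\hat A$ is an invertible homotopy sphere.
\end{enumerate}
\end{lma}

\begin{proof}
Fix an embedding $U\subset\mathbb{S}^4$. Its complement is simply connected by general position, and $\pi_1(A)$ is generated by $\pi_1(\partial U)$. So $A^+=\mathbb{S}^4\setminus\inte D$ is simply connected, and Lemma~\ref{lma:shield} provides $H$.

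The map $\pi_1(\Sigma)\to\pi_1(H)$ is an isomorphism. Hence $\pi_1(\hat A)=\pi_1(A)$, and $X'=A^+\cup H$ is simply connected. Since $X'$ arises from $A^+$ by attaching handles of index $3$ and $4$, its intersection form vanishes. So $X'$ is a homotopy sphere.

The handlebody $H$ is a regular neighborhood of a wedge of circles. In dimension four, homotopic embeddings of such a wedge are isotopic, so $H$ lies in a smooth ball of $X'$. The complement of this ball lies in $A^+\subset\mathbb{S}^4$. This proves (ii).

For (i), we first check that $\hat A$ is aspherical. If $S$ is a point, then $\hat A$ is a punctured homotopy sphere, and so is contractible. Let $S$ be a circle. Then $\pi_1(\hat A)=\mathbb{Z}$, and $\chi(X')=2$ gives $\chi(\hat A)=\chi(U)=0$. Take homology with coefficients in $R=\mathbb{Z}[\mathbb{Z}]$. The pair $(\hat A,\partial U)$ is $1$-connected, so duality gives
\[
H_4(\hat A)=H_3(\hat A)=0,\qquad H_2(\hat A)\cong\operatorname{Hom}_R\big(H_2(\hat A,\partial U),R\big).
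\]
Thus $H_2(\hat A)$ is a torsion-free $R$-module. Its rank is $\chi(\hat A)=0$, so it vanishes, and $\hat A$ is aspherical.

In both cases, the identity of $\partial U$ therefore extends to a homotopy equivalence $U\to\hat A$. By \cite[Theorem 11.5]{FQ}, a homotopy equivalence between compact aspherical $4$-manifolds with trivial or infinite cyclic fundamental group, which is a homeomorphism on the boundary, is homotopic relative to the boundary to a homeomorphism.
\end{proof}

For the metric on the filling we use \cite[Lemma 4.1]{BLM}. It states that a closed two-sided embedded stable minimal hypersurface $\Sigma$ in an oriented psc $4$-manifold admits a psc metric. Moreover, for any psc metric $\sigma$ on $\Sigma$, the ambient metric can be changed in a tubular neighborhood of $\Sigma$ to a psc metric that equals $\sigma+dt^2$ near $\Sigma$. We also use that a $4$-dimensional $1$-handlebody has a psc metric which is a product near its boundary \cite{Carr}.

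\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta<a/2$ such that $g$ has no wild $\delta$-necks. At each component $S$, let $Y\subset\inte U_\delta$ be given by Lemma~\ref{lma:outer}, and let $V$ be the domain it bounds. Fix $b$ such that $U_b\subset\inte V$ at every component.

By Lemmas~\ref{lma:strict} and \ref{lma:inner} and a diagonal argument, there are psc metrics $g_i$ on $M\setminus\cS$ with $g_i\to g$ in $C^\infty_{\mathrm{loc}}(M\setminus\cS)$, and each has an inner barrier $Y_i'\subset\inte U_b$ at each component. If $\scal_g>0$, we do not need Lemma~\ref{lma:strict}, and then $g_i=g$ outside $U_b(\cS)$.

For large $i$, the hypersurface $Y$ is strictly mean convex for $g_i$ and has volume less than $\delta$. Apply Proposition~\ref{prop:cens} between $Y$ and $Y_i'$. Let $\Sigma^i$ be the resulting shield, and let $D^i\supset S$ be the domain it bounds.

\medskip
\noindent{\it Claim.} For all large $i$, the map $\pi_1(U\setminus\inte D^i)\to\pi_1(U)$ is an isomorphism.

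\begin{proof}[Proof of Claim]
The map is surjective. Suppose that it is not injective along a subsequence. By Lemma~\ref{lma:pi1}, these $\Sigma^i$ all meet the compact set $V\setminus\inte U_b$. They also avoid a fixed collar of $Y$, by strict mean convexity. So a further subsequence converges locally smoothly to a non-empty embedded stable $g$-minimal hypersurface $\Sigma\subset\inte V\setminus S$. It is closed in $M\setminus\cS$ and has volume at most $\delta$.

By tameness, the closure of $\Sigma$ does not meet $S$. So $\Sigma$ is compact and misses $U_\rho$ for some $\rho<b$. For large $i$, the hypersurface $\Sigma^i$ then misses $\partial U_\rho$. Being connected, it misses $U_\rho$.

It follows that $\Sigma$ is connected and that the convergence is smooth everywhere. Since $\Sigma$ is two-sided and $\Sigma^i$ is connected and embedded, $\Sigma^i$ is a single graph over $\Sigma$. Thus $\Sigma$ is isotopic to $\Sigma^i$ in $U_\delta\setminus S$, so it is a wild $\delta$-neck of type (b). This is a contradiction.
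\end{proof}

Fix a large $i$. At each component, $\Sigma^i$ admits a psc metric by \cite[Lemma 4.1]{BLM}. By the Claim and Lemma~\ref{lma:fill}, it bounds a $1$-handlebody $H$. Give $H$ a psc metric which is a product near the boundary. Using \cite[Lemma 4.1]{BLM} again, change $g_i$ near $\Sigma^i$ to match this product, and then replace $D^i$ by $H$.

We obtain a smooth closed psc manifold $(N,g_N)$ with $g_N=g_i$ outside $U_a(\cS)$. Lemma~\ref{lma:fill}(i) gives the homeomorphism $\Psi$, and (i) follows.

If the circles in $\cS$ are null-homotopic, they can be isotoped into disjoint small balls. So the tubes lie in pairwise disjoint smooth balls of $M$. Regard each of these balls as a subset of $\mathbb{S}^4$. By Lemma~\ref{lma:fill}(ii), $N\cong M\#X'$, where $X'$ is a connected sum of invertible homotopy spheres. If $X$ is an inverse of $X'$, then $N\#X\cong M$. This proves (ii).
\end{proof}

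\section{Metrics with Ricci curvature bounded below}

We now verify tameness under a lower Ricci bound, and deduce the remaining results.

\begin{prop}\label{prop:Ric}
Let $g$ be admissible, with $\Ric_g\geq-Kg$ near $\cS$ for some $K>0$. For small $\delta$, no non-empty embedded minimal hypersurface in $U_\delta\setminus S$ is closed in $M\setminus\cS$. In particular, $g$ is tame.
\end{prop}

\begin{proof}
Below, $C$ depends only on the comparison between $g$ and $g_0$ and on the length of $S$. Fix a small $a$, and suppose that such a hypersurface $\Sigma$ exists with $\delta\ll a$.

Let $z$ minimize the Dirichlet energy among $W^{1,2}(U_a)$ functions with $z=1$ on $\partial U_a$ and $z=0$ on $\Sigma$. Then $0\leq z\leq1$. The function $z$ is harmonic off $\Sigma\cup S$, and smooth up to $\Sigma$ from each side. Comparison with a cut-off function shows that its energy is at most $C\delta^{k-2}$. Hence $|\nabla z|^2<K$ near $\partial U_a$ if $\delta$ is small. Caccioppoli's inequality gives
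\begin{equation}\label{eq:Cac}
\int_{U_s}|\nabla z|^2\leq Cs^{k-2}\qquad(s<a/2).
\end{equation}

Put $F=|\nabla z|^2+2Kz^2$. By Bochner's formula,
\[
\tfrac12\Delta F\geq|\nabla^2z|^2+K|\nabla z|^2.
\]
Since $\nabla^2z$ is trace-free and $z\leq1$, on the set $\{F\geq80K\}$ we have
\[
\tfrac12|\nabla F|\leq\tfrac{\sqrt3}2|\nabla^2z||\nabla z|+2K|\nabla z|
\leq\sqrt F\Big(\tfrac{\sqrt3}{2}|\nabla^2z|+\tfrac1{\sqrt{20}}\sqrt K|\nabla z|\Big).
\]
The Cauchy-Schwarz inequality gives $F\Delta F\geq\frac58|\nabla F|^2$ on this set. Therefore
\[
\psi=\big(F^{3/8}-(80K)^{3/8}\big)_+
\]
is subharmonic on the manifold obtained by cutting $U_a\setminus S$ along $\Sigma$. It vanishes near $\partial U_a$.

On each side of $\Sigma$, minimality and $z|_\Sigma=0$ give $\nabla^2z(\nu,\nu)=\Delta z=0$. Hence $\partial_\nu F=0$, and no boundary term appears when we integrate by parts.

Let $\eta$ vanish on $U_s$ and equal $1$ outside $U_{2s}$, with $|\nabla\eta|\leq C/s$. We test with $\eta^2\psi^{1/5}$, after the usual regularization at $\psi=0$. Since $F\leq2|\nabla z|^2$ where $\psi>0$, H\"older's inequality and \eqref{eq:Cac} give
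\[
\int\eta^2|\nabla\psi^{3/5}|^2\leq C\int\psi^{6/5}|\nabla\eta|^2
\leq Cs^{-2}\int_{U_{2s}}|\nabla z|^{9/10}\leq Cs^{k-29/10}.
\]
This tends to zero as $s\to0$, because $k\geq3$. So $\psi$ is locally constant, and it vanishes on the component adjacent to $\partial U_a$. On that component, $|\nabla z|\leq9\sqrt K$.

Follow a radial segment from $\partial U_a$ towards a point of $\Sigma$, until it first meets $\Sigma$. Along it, $z$ decreases from $1$ to $0$ over a length at most $Ca$. This is a contradiction if $a$ was chosen with $9Ca\sqrt K<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Proposition~\ref{prop:Ric} shows that (b) implies (a), and Theorem~\ref{thm:main}(ii) shows that (a) implies (c). Assume (c), and pull back a smooth psc metric on $N$ by the map of Proposition~\ref{prop:swindle}. The result is an admissible psc metric on $M$, with one singular point and bounded curvature. This gives (b).
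\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sch}]
By Proposition~\ref{prop:swindle} with $N=\mathbb{S}^4$, every invertible homotopy sphere $X$ has an admissible metric $g=\Phi^*g_{\mathrm{sph}}$ with $\scal_g=12$. This metric is not Ricci-flat, so Conjecture~\ref{conj} forces $X$ to have a smooth psc metric. This proves (i).

For (ii), suppose that $g$ is not Ricci-flat. Then $M\cong N\#X$ by Theorem~\ref{thm:main}, and a connected sum of psc manifolds is psc. This contradicts the hypothesis of the conjecture. So $g$ is Ricci-flat, and it extends by \cite{AS}.

For (iii), the hypotheses in \cite[Theorem 1.4]{CLZ} are that $M$ is spin, $\cS$ is finite, $g$ is admissible with $\scal_g\geq12$, and $f:M\to\mathbb{S}^4$ is a Lipschitz map of non-zero degree which is smooth and area non-increasing outside $\cS$. The triple $(X,\Phi^*g_{\mathrm{sph}},\Phi)$ satisfies them.

Conversely, that theorem concludes that $f$ is a distance isometry with $f^*g_{\mathrm{sph}}=g$ outside $\cS$. So $f$ is a homeomorphism, and it embeds the complement of a ball containing $\cS$ smoothly in $\mathbb{S}^4$. Hence $M$ is an invertible homotopy sphere.
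\end{proof}

\appendix
\section{A Lipschitz variant of Mazur's swindle}

The following construction is Mazur's argument \cite{Mazur}, carried out self-similarly. This is the idea behind the quasiconformal and Lipschitz Schoenflies theorems \cite{Gehring,LV}.

\begin{prop}\label{prop:swindle}
Let $X$ be an invertible homotopy $4$-sphere and let $N$ be a closed connected oriented smooth $4$-manifold. There is a bi-Lipschitz homeomorphism $\Phi:N\#X\to N$ which is a diffeomorphism outside one point.
\end{prop}

\begin{proof}
Choose $X'$ with $X\#X'\cong\mathbb{S}^4$. Put
\[
L=S^3\times[0,1],\qquad B=L\#X,\qquad B'=L\#X',
\]
and denote stacking of cobordisms by a dot. Both $B\cdot B'$ and $B'\cdot B$ are diffeomorphic to $L$. Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity \cite{Cerf}. So these two diffeomorphisms can be chosen to respect the given collars at both ends.

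Let $E=B\cdot B'\cdot B\cdot B'\cdots$. Group the blocks as $(B\cdot B')\cdot(B\cdot B')\cdots$, and also as $B\cdot(B'\cdot B)\cdot(B'\cdot B)\cdots$. In each grouping, use the same diffeomorphism on every pair. We obtain diffeomorphisms
\[
\alpha:E\to S^3\times[0,\infty),\qquad\beta:E\to B\cdot\big(S^3\times[0,\infty)\big).
\]
Outside a compact set, both carry the shift of $E$ by two blocks to the unit translation.

Identify $S^3\times[0,\infty)$ with a punctured ball by $(\theta,t)\mapsto2^{-t}\theta$. Then $\Phi=\alpha\circ\beta^{-1}$ is a diffeomorphism from $D^4\#X$ minus a point onto $D^4\setminus\{0\}$. It is the identity near the boundary, and near the puncture it satisfies
\[
\Phi(x/2)=\Phi(x)/2.
\]
Hence $\mathrm{d}\Phi$ and $\mathrm{d}\Phi^{-1}$ are bounded, and $\Phi$ extends over the puncture as a bi-Lipschitz homeomorphism. Extend it by the identity over $N\setminus D^4$.
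\end{proof}

\end{document}
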